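\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{The two eigenvalues of signed Johnson graphs from one cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fallat, Gupta, Herman, and Parenteau exhibited a signing of each Johnson graph
with exactly two distinct eigenvalues, and determined the multiplicities and
eigenspaces. We give a short, self-contained proof of their full theorem. Both
eigenspaces come from one cancellation: the sum of an alternating function over
two of its arguments is zero. The proof uses no induction, no Laplacian
identities, and no spectral theory of compound matrices. We also recover the
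minimum rank of Johnson graphs and confirm the predicted dimension of certain
ternary codes.
\end{abstract}

\maketitle

\section{Introduction}
For a finite simple graph $G$, write $\mathcal{S}(G)$ for the set of real
symmetric matrices, indexed by the vertices, whose non-zero off-diagonal entries
occur exactly at the edges. A member of $\mathcal{S}(G)$ with zero diagonal and
entries in $\{0,\pm1\}$ is a \emph{signed adjacency matrix} of $G$. The least
number of distinct eigenvalues of a matrix in $\mathcal{S}(G)$ is denoted by
$q(G)$, and the corresponding minimum over signed adjacency matrices by
$\dot q(G)$. A real symmetric matrix with only one eigenvalue is scalar, so
\begin{equation}\label{eq:trivial}
2\leq q(G)\leq \dot q(G)\quad\text{whenever $G$ has an edge.}
\end{equation}
Equality holds throughout for hypercubes, a fact at the center of Huang's proof
of the Sensitivity Conjecture \cite{Huang}.

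The \emph{Johnson graph} $J(n,d)$ has as vertices the $d$-subsets of
$[n]=\{1,\ldots,n\}$, two of which are adjacent if they share $d-1$ elements.
Fallat, Gupta, Herman, and Parenteau \cite[Theorem 24]{FGHP} proved that
$\dot q(J(n,d))=2$. They showed that an explicit signed adjacency matrix
$A_{n,d}$ has eigenvalues $-d$ and $n-d$, and they described the eigenspaces by
two signed inclusion matrices $W_{n,d}$ and $W_{n,d-1}$. Their result is restated
as Theorem~\ref{thm:main} below.

We know of three earlier routes to this theorem. The proof in
\cite[Section 5.1]{FGHP} sets up block recursions and carries out three double
inductions. A shorter route, pointed out in \cite[Section 4.3]{FGHP}, goes through
the Laplacians of a simplex (see Gundert and Wagner \cite[Lemmas 7 and 8]{GW}).
There one checks that $W_{n,d-1}W_{n,d}=O$, computes the entries of
$W_{n,d-1}^TW_{n,d-1}$ and of $W_{n,d}W_{n,d}^T$, compares their signs to see that
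these two matrices add up to $nI$, and counts dimensions. The third route regards
$A_{n,d}$ as the $d$-th exterior power, or additive compound, of the complete graph
(see Osborne \cite{Osborne} and Mallory, Raz, Tamon, and Zaslavsky \cite{MRTZ}).
The eigenvalues then follow from the general theorem on the spectrum of an additive
compound (see, e.g., Fiedler \cite{Fiedler}). The eigenvectors arise as wedge
products, which still have to be matched with the matrices $W_{n,d}$ and
$W_{n,d-1}$. For connections between additive compounds and Laplacians, see
Lew \cite{Lew}.

The proof given here borrows its first step from the third route, namely the
standard description of the matrices on alternating functions. It borrows its last
step, the dimension count, from \cite{GW}. Everything in between is replaced by the
vanishing of one double sum, equation~\eqref{eq:cancel}. This cancellation is
classical, being the usual reason that a boundary has no boundary. The
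simplification comes from applying it directly to $A_{n,d}+dI$, where it gives both
eigenspaces at once. Thus neither of the two Gram matrices above is computed, and no
wedge product or eigenbasis is constructed.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:johnson} states the
theorem, and its entire proof is in Section~\ref{sec:proof}. Two applications, which
that proof does not use, follow in Section~\ref{sec:ancillary}.
Section~\ref{sec:summary} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}
We write $I$ and $O$ for identity and zero matrices, and $\col(M)$ and
$\row(M)=\col(M^T)$ for the column and row spaces of $M$. Matrices are real unless
another field is named. Summation variables $y$ and $z$ always run over all of
$[n]$.

A function $f\colon[n]^k\to\mathbb{R}$ is \emph{alternating} if interchanging any
two arguments changes its sign. Such a function vanishes on tuples with a repeated
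entry. Its values on increasing tuples can be chosen freely, and they determine the
rest. We therefore identify vectors indexed by the $k$-subsets of $[n]$ with
alternating functions on $[n]^k$, by the rule
\[
f(\{x_1,\ldots,x_k\})=f(x_1,\ldots,x_k)\qquad\text{for } x_1<\cdots<x_k.
\]
For $x\in[n]^k$, let $x^{i\to z}$ be the tuple obtained from $x$ by replacing its
$i$-th entry with $z$, and let $(y,x)=(y,x_1,\ldots,x_k)$.

\section{The Johnson graphs}\label{sec:johnson}
The following are the matrices of \cite{FGHP}, indexed by subsets in place of binary
words. For adjacent vertices $S,T$ of $J(n,k)$, let $h(S,T)$ be the number of
elements of $S\cap T$ lying between the two elements of the symmetric difference
$S\triangle T$. For $0\leq k\leq n$, define
\[
A_{n,k}(S,T)=\begin{cases}
(-1)^{h(S,T)}, &\text{if $S$ and $T$ are adjacent in $J(n,k)$},\\
0, &\text{otherwise}.
\end{cases}
\]
For $0\leq k<n$, a $k$-subset $S$, and a $(k+1)$-subset
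$U=\{u_1<\cdots<u_{k+1}\}$, define
\[
W_{n,k}(S,U)=\begin{cases}
(-1)^{i-1}, &\text{if } S=U\setminus\{u_i\},\\
0, &\text{if } S\not\subset U.
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 24]{FGHP}}]\label{thm:main}
Let $d\geq1$ and $n\geq d+1$. The matrix $A_{n,d}$ has exactly two distinct
eigenvalues:
\begin{enumerate}
\item[(i)] $-d$, with multiplicity $\binom{n-1}{d}$ and eigenspace
$\col(W_{n,d})$;
\item[(ii)] $n-d$, with multiplicity $\binom{n-1}{d-1}$ and eigenspace
$\row(W_{n,d-1})$.
\end{enumerate}
Consequently, $q(J(n,d))=\dot q(J(n,d))=2$.
\end{theorem}

\subsection{Proof of the main result}\label{sec:proof}
Fix $n$, and put $W_k=W_{n,k}$ and $Q_k=A_{n,k}+kI$. The signs in these matrices are
the signs of sorting a tuple, so they disappear when we work with alternating
functions.

\begin{lemma}\label{lem:sums}
For alternating functions $f$ on $[n]^k$ and $g$ on $[n]^{k+1}$, and every
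$x\in[n]^k$,
\[
(W_kg)(x)=\sum_y g(y,x),\qquad\qquad
(Q_kf)(x)=\sum_{i=1}^k\sum_z f(x^{i\to z}).
\]
\end{lemma}

\begin{proof}
Both right-hand sides are alternating in $x$. (In the second, interchanging $x_a$ and
$x_b$ negates all $k$ inner sums and swaps the $a$-th with the $b$-th.) So we may
assume that $x$ lists a set $S$ in increasing order.

In the first sum, the terms with $y\in S$ vanish. If $y\notin S$ is the $i$-th
smallest element of $U=S\cup\{y\}$, then $g(y,x)=(-1)^{i-1}g(U)$, as required.

In the second sum, the terms with $z=x_i$ contribute $kf(S)$, and the other terms
with $z\in S$ vanish. The remaining pairs $(i,z)$ correspond bijectively to the
neighbors $T=(S\setminus\{x_i\})\cup\{z\}$ of $S$. Sorting $x^{i\to z}$ moves $z$
past exactly the entries with values between $x_i$ and $z$, so
$f(x^{i\to z})=(-1)^{h(S,T)}f(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
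Let $0\leq k<n$, and let $g$ be alternating on $[n]^{k+1}$. For $x\in[n]^k$ and
$1\leq i\leq k$,
\begin{equation}\label{eq:cancel}
\sum_{y,z}g(y,x^{i\to z})=0,
\end{equation}
because interchanging $y$ and $z$ negates the summand. By Lemma~\ref{lem:sums}
and~\eqref{eq:cancel},
\begin{align}
(Q_kW_kg)(x)&=\sum_{i=1}^k\sum_{y,z}g(y,x^{i\to z})=0,\label{eq:QW}\\
(W_kQ_{k+1}g)(x)&=\sum_{y,z}g(z,x)+\sum_{i=1}^k\sum_{y,z}g(y,x^{i\to z})
=n\,(W_kg)(x).\label{eq:WQ}
\end{align}
Take $k=d$ in \eqref{eq:QW} and $k=d-1$ in \eqref{eq:WQ}. Since $Q_d$ is symmetric,
we obtain
\[
\col(W_d)\subseteq\ker Q_d,\qquad\qquad \row(W_{d-1})\subseteq\ker(Q_d-nI).
\]

The rows $S$ and columns $S\cup\{1\}$ of $W_k$, for $1\notin S$, form an identity
matrix of order $\binom{n-1}{k}$. Hence $\col(W_d)$ and $\row(W_{d-1})$ have
dimensions at least $\binom{n-1}{d}$ and $\binom{n-1}{d-1}$. These numbers add up to
$\binom nd$, the order of $Q_d$, and the two kernels meet only in $0$. So both
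inclusions and both bounds are equalities, and the kernels span the whole space. As
$A_{n,d}=Q_d-dI$, this proves (i) and (ii). The last assertion follows
from~\eqref{eq:trivial}.
\end{proof}

\subsection{Ancillary results}\label{sec:ancillary}
A matrix over any field \emph{has the pattern of} a graph if its non-zero
off-diagonal entries occur exactly at the edges. Both applications use the next
lemma. Part (iii) and its proof are a special case of Hu and Tang
\cite[Proposition 2.2]{HT}.

\begin{lemma}\label{lem:gram}
Let $1\leq d<n$ and $W=W_{n,d-1}$. The following hold over every field.
\begin{enumerate}
\item[(i)] $W^TW=A_{n,d}+dI$ and $WW^TW=nW$.
\item[(ii)] $WW^T$ has the pattern of $J(n,d-1)$.
\item[(iii)] A matrix with the pattern of $J(n,d)$ has rank at least
$\binom{n-2}{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) These are identities of integer matrices, so we may work over $\mathbb{R}$. For
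increasing $x\in[n]^d$, the definition of $W$ and Lemma~\ref{lem:sums} give
\begin{align*}
(W^TWf)(x)&=\sum_{i=1}^d(-1)^{i-1}\sum_z f(z,x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_d)\\
&=\sum_{i=1}^d\sum_z f(x^{i\to z})=(Q_df)(x).
\end{align*}
The second identity is now \eqref{eq:WQ}.

(ii) Two distinct $(d-1)$-subsets lie in exactly one common $d$-subset if they are
adjacent, and in none otherwise. The corresponding entry is $\pm1$ or $0$
accordingly.

(iii) Let $X$ and $Y$ run over the $(d-1)$-subsets of $\{3,\ldots,n\}$. The vertices
$X\cup\{1\}$ and $Y\cup\{2\}$ are distinct, and they are adjacent exactly when $X=Y$.
These rows and columns therefore form a non-singular diagonal submatrix.
\end{proof}

\subsubsection{Minimum rank}
Let $mr(G)$ be the least rank of a matrix in $\mathcal{S}(G)$, and $mr_+(G)$ the
least rank of a positive semidefinite one. The next statement contains
\cite[Theorem 25]{FGHP}, and the matrix $M$ in its proof is taken from that paper.
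See \cite{HT} for a generalization.

\begin{cor}
If $d\geq1$ and $n\geq d+2$, then $mr(J(n,d))=mr_+(J(n,d))=\binom{n-2}{d-1}$.
\end{cor}

\begin{proof}
The lower bound is Lemma~\ref{lem:gram}(iii). Let $W=W_{n-1,d-1}$ and
$M=\begin{bmatrix}WW^T&W\end{bmatrix}$. By Lemma~\ref{lem:gram}(i),
\[
M^TM=\begin{bmatrix}(n-1)WW^T&(n-1)W\\ (n-1)W^T&A_{n-1,d}+dI\end{bmatrix}.
\]
Relabel each index $X$ of the first block as $X\cup\{n\}$. This vertex is adjacent to
a $d$-subset $S$ of $[n-1]$ exactly when $X\subset S$, that is, when $W(X,S)\neq0$.
Together with Lemma~\ref{lem:gram}(ii), this shows that
$M^TM\in\mathcal{S}(J(n,d))$. The matrix is positive semidefinite, and its rank is
$\rank M=\rank W=\binom{n-2}{d-1}$ by Theorem~\ref{thm:main}(ii).
\end{proof}

\subsubsection{Linear ternary codes}
When $3$ divides $n$, the rows of $A_{n,d}+dI$ span a self-orthogonal ternary code.
Computations reported in \cite[Section 5.2.2]{FGHP} suggest that its dimension is
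$\binom{n-1}{d-1}-\binom{n-2}{d-2}$. The case $p=3$ of the next result confirms this.
For odd $p$, the same value is known in the language of hook Specht modules from the
work of Peel \cite{Peel}.

\begin{cor}
Let $1\leq d<n$, and let $p$ be a prime dividing $n$. Over $\mathbb{F}_p$, the rank
of $A_{n,d}+dI$ is $\binom{n-1}{d-1}-\binom{n-2}{d-2}=\binom{n-2}{d-1}$.
\end{cor}

\begin{proof}
For $d=1$ this is the all-ones matrix, so assume $d\geq2$. The lower bound is
Lemma~\ref{lem:gram}(iii). Put $W=W_{n,d-1}$. Reduction modulo $p$ cannot increase
rank, so $\rank W\leq\binom{n-1}{d-1}$ by Theorem~\ref{thm:main}(ii). Over
$\mathbb{F}_p$ we have $W^TWW^T=nW^T=O$, so $W^T$ annihilates the subspace
$\col(WW^T)$ of $\col(W)$. By Lemma~\ref{lem:gram},
\[
\rank(A_{n,d}+dI)=\rank(W^TW)\leq\rank W-\rank(WW^T)
\leq\binom{n-1}{d-1}-\binom{n-2}{d-2}.\qedhere
\]
\end{proof}

\section{Summary and further questions}\label{sec:summary}
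On alternating functions, both $A_{n,d}+dI$ and the signed inclusion matrices are
built from the operation of summing over one argument. Summing twice over the same
argument gives a factor $n$, while summing over two different arguments gives $0$.
These two outcomes account for the eigenvalues $n-d$ and $-d$ of $A_{n,d}$.

We have not addressed the question in \cite{FGHP} on the minimum distances of the
ternary codes, or the one on the value of $q$ for the other graphs in the Johnson
scheme. It would be interesting to know whether alternating functions help with
either.

\end{document}
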